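# The First-order Query Complexity of Approximate Nash Equilibria in Zero-sum Matrix Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many first-order queries a deterministic learner needs to find an $\varepsilon$-Nash equilibrium of a $K\times K$ zero-sum game with entries in $[-1,1]$. For all $K\ge2$ and $0<\varepsilon\le1/50$, the answer is $\Theta(\varepsilon^{-2/3}\log(1+K\varepsilon^{2/3}))$. This settles a question of Hadiji, Sachs, van Erven and Koolen. Recent work had identified the exponent $2/3$, with logarithmic gaps on both sides, and we improve both bounds. The upper bound comes from an extragradient method that learns the matrix in a changing local norm. The lower bound comes from an adversary that eliminates a small fraction of the rows at each query.

## 1 Introduction

A zero-sum matrix game is the saddle-point problem
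$$\min_{p\in\Delta_K}\max_{q\in\Delta_K}p^\top Mq .$$
A first-order method does not see $M$. It submits pairs $(p,q)$ and receives the vectors $Mq$ and $M^\top p$. Hadiji et al. [5] raised the following question.

*What is the optimal number $T(\varepsilon,K)$ of such queries, as a joint function of the accuracy and the number of actions?*

They proved $T(0,K)\ge K/2-1$, and a lower bound of order $\tilde\Omega(\log\frac1{K\varepsilon})\wedge K$ for $\varepsilon\lesssim K^{-4}$. We answer the question for deterministic learners.

### 1.1 Contributions

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $K\ge2$ and $0<\varepsilon\le1/50$,*
$$c\,\varepsilon^{-2/3}\log\big(1+K\varepsilon^{2/3}\big)\ \le\ T(\varepsilon,K)\ \le\ C\,\varepsilon^{-2/3}\log\big(1+K\varepsilon^{2/3}\big).$$

In particular, a constant fraction of the $K$ queries that reveal the whole matrix is needed exactly when $\varepsilon=O(K^{-3/2})$. When $K\ge1/\varepsilon$, the complexity is $\Theta(\varepsilon^{-2/3}\log K)$.

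**Lower bound.** Earlier lower bounds with exponent $2/3$ lose a logarithmic factor. Ours gains one, and covers every $K$ (Section 4).

**Upper bound.** We replace the unspecified polylogarithmic factor of the best previous algorithm by the optimal one (Section 3).

### 1.2 Related Work

**Lower bounds.** Kornowski and Shamir [9] proved $\Omega(\varepsilon^{-2/3}/\log^{1/3}(1/\varepsilon))$ for $K\ge\tilde\Omega(\varepsilon^{-4/3})$. We use their telescoping chain of rank-one matrices. Tsuchiya [16] proved $\Omega(\log K)$ at constant accuracy. Section 4.2 builds on that paper's nested sets of rows and multiplicatively updated column strategy. For randomized learners, Wu and Fang [17] obtained $\Omega(\varepsilon^{-2/3}/(\log^{7/3}(1/\varepsilon)\log\log(1/\varepsilon)))$ in dimension $\tilde\Theta(\varepsilon^{-2/3})$.

**Upper bounds.** Mirror prox [11] and optimistic mirror descent [13] use $O(\varepsilon^{-1}\log K)$ queries. Karmarkar, O'Carroll and Sidford improved this to $\tilde O(\varepsilon^{-8/9})$ [7] and then $\tilde O(\varepsilon^{-2/3})$ [8]. We take two ideas from them: choosing step sizes by the distance moved, and charging prediction errors to a Frobenius potential in a local norm. Learned matrix models also appear in [6], and a regularizer between the Euclidean norm and the entropy appears in [3]. Our addition is a rule for changing the regularizer that pays for the changes of local norm.

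## 2 Setting and Notation

**General notation.** We write $\mathcal M_K([-1,1])$ for the $K\times K$ matrices with entries in $[-1,1]$. The gap of $(p,q)$ is $\max_j(M^\top p)_j-\min_i(Mq)_i$. An $\varepsilon$-equilibrium is a pair with gap at most $2\varepsilon$.

The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|\cdot\|_\infty$ is the largest absolute entry. The entrywise product is $\circ$, and $\operatorname{Proj}$ denotes orthogonal projection. Constants hidden in $\lesssim$ and $O(\cdot)$ are absolute. For vectors, $O(\cdot)$ refers to the Euclidean norm.

**First-order query model.** The learner adaptively chooses pairs $(p_t,q_t)\in\Delta_K^2$, observes $(Mq_t,-M^\top p_t)$, and finally recommends a pair. The quantity $T(\varepsilon,K)$ is the least number of queries with which a deterministic learner finds an $\varepsilon$-equilibrium of every $M\in\mathcal M_K([-1,1])$.

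## 3 Upper Bound

Let $\mathcal Z=\Delta_K^2$ and $B=\begin{pmatrix}0&M\\-M^\top&0\end{pmatrix}$. A query at $w\in\mathcal Z$ returns $Bw$, and the gap of $w$ is $\max_{u\in\mathcal Z}\langle -Bw,u\rangle$. One query at a pair of pure actions reveals any chosen row of $B$ and the corresponding column. We call this *reading* that coordinate.

### 3.1 The Algorithm

Put $h=(\varepsilon/10)^{2/3}$ and $\bar\eta=1/(160\sqrt h)$, and assume $hK\ge2$. For a weight $\mu\in(0,h]$, define a regularizer on $[0,\infty)$ and its Bregman divergence by
$$\phi_\mu''(x)=\frac1{\max(\mu,\,x,\,x^2/h)},\qquad D_\mu(a,b)=\int_b^a(a-x)\,\phi_\mu''(x)\,dx .$$
For vectors, sum over the coordinates, each with its own weight. To *raise $\mu$ at $x$* is to replace every $\mu_i$ by $\max(\mu_i,\min(x_i,h))$.

The learner keeps a model $\hat B$, initially $0$. The candidates for $B$ are the matrices of the above block form, with entries in $[-1,1]$, that agree with all answers. After each query, $\hat B$ is projected onto this convex set in the norm $\|X\|_\mu^2=\sum_{ij}\mu_i\mu_jX_{ij}^2$.

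Start from $z=\mu=\mathbf 1/K$ and repeat the following.

1. Raise $\mu$ at $z$. Query $z$, and read every unread coordinate with $z_i>h/2$.
2. For $\eta\ge0$, let $w=w(\eta)\in\mathcal Z$ solve
$$\langle\eta\hat Bw+\nabla\phi_\mu(w)-\nabla\phi_\mu(z),\,u-w\rangle\ge0\quad\text{for all }u\in\mathcal Z.$$
Take $\eta=\bar\eta$ if this gives $D_\mu(w,z)\le h/8$. Otherwise take $\eta<\bar\eta$ with $D_\mu(w,z)=h/8$. Set $d=D_\mu(w,z)$.
3. Raise $\mu$ at $w$. Query $w$, and set $e=(B-\hat B)w$ with the model from step 2. Replace $z$ by $z^+=\arg\min_{x\in\mathcal Z}\{\eta\langle e,x\rangle+D_\mu(x,w)\}$.
4. If $\|\mu\|_1\ge76$, halve $\mu$. This ends a *phase*.

The variational inequality in step 2 is strongly monotone because $\hat B$ is skew-symmetric. Its solution is therefore unique and continuous in $\eta$, with $w(0)=z$, so the step is well defined.

### 3.2 Query Complexity

The first lemma shows that raising the weights decreases the divergence to every comparator. This decrease pays for learning the matrix again in each phase. Both lemmas are proved in Appendix A.

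**Lemma 2.** *Let $0<\mu\le\mu'\le h$ and $a,b\ge0$. Then*
$$0\le D_\mu(a,b)-D_{\mu'}(a,b)\le(a+b)\log(\mu'/\mu).$$
*If $\mu'\le b$, the difference is at least $\frac18(\max(\mu',2a)-\max(\mu,2a))$.*

**Lemma 3.** *Let $R=4+2\log(hK)$. After any number of iterations, with $J$ phases completed, every $u\in\mathcal Z$ satisfies*
$$\sum_t\eta_t\langle Bw_t,w_t-u\rangle+\sum_td_t+\frac J2\le R .$$

**Theorem 4.** *For $0<\varepsilon\le1$, we have $T(\varepsilon,K)\lesssim\varepsilon^{-2/3}\log(1+K\varepsilon^{2/3})$.*

*Proof.* If $hK<2$, reveal the matrix with $K$ queries. Otherwise run $\lceil16R/h\rceil$ iterations and recommend $\sum\eta_tw_t/\sum\eta_t$.

When $u$ is an equilibrium, each term of the first sum in Lemma 3 is nonnegative. Hence $J\le2R$, and at most $8R/h$ iterations have $\eta_t<\bar\eta$. It follows that $\sum\eta_t\ge8R\bar\eta/h$. Since $\langle Bw_t,w_t\rangle=0$, Lemma 3 bounds the gap by $R/\sum\eta_t\le20h^{3/2}=2\varepsilon$.

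We always have $\|\mu\|_1\le80$, and a coordinate has $\mu_i\ge h/2$ when it is read. So each phase reads at most $160/h$ coordinates. The total number of queries is $O(R/h)$. ∎

## 4 A Matching Lower Bound

### 4.1 Overview and Notation

Throughout, $m$ is a positive integer and $\omega=m^{-3/2}$.

**Definition 5.** An *$(n,m,T)$-adversary* answers any $T$ adaptive queries $(p_t,q_t)\in\mathbb R^n\times\mathbb R^n$. It then exhibits a matrix $M$ consistent with its answers, with $\|M\|_\infty\le20$, and two *certificates* $y,z\in\mathbb R^n$. Each certificate has coordinate sum $1$ and $\ell_1$-norm at most $2$, and
$$y^\top Mq_t=0,\qquad p_t^\top Mz=\omega\langle\mathbf 1,p_t\rangle\qquad(t\le T).$$

**Lemma 6.** *If such an adversary exists, $K\ge2n$ and $\omega>1000\varepsilon$, then $T(\varepsilon,K)\ge T$.*

*Proof.* Let $V$ be an $n\times K$ matrix whose columns are the vectors $e_1\pm2(e_i-e_1)$, $i\le n$, with repetitions. The columns have sum $1$ and $\ell_1$-norm at most $5$. Their convex hull contains $y=e_1+\sum_iy_i(e_i-e_1)$, and likewise $z$.

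The game $V^\top MV/500$ lies in $\mathcal M_K([-1,1])$. Answer its queries $(p,q)$ by passing $(Vp,Vq)$ to the adversary. If the learner makes fewer than $T$ queries, pass its recommendation $(p,q)$ as well. The gap of that pair is at least
$$\big((Vp)^\top Mz-y^\top MVq\big)/500=\omega/500>2\varepsilon.\qquad∎$$

**Common structure of the proofs.** Both adversaries keep a set of live rows, which carries essentially all of $y$. Each query eliminates about a $1/m$ fraction of these rows and multiplies the coordinates of $z$ by factors $1\pm O(m^{-1/2})$. Thus $m$ queries shrink the effective support of each certificate by only a constant factor. We first treat $n\ge m^3$, where the construction is short.

### 4.2 Proof: Many Actions

**Proposition 7.** *Let $m\ge4$, and let $n\ge m^3$ exceed an absolute constant. There is an $(n,m,T)$-adversary with $T=\lfloor m\log(n)/100\rfloor$. Moreover, $\|M\|_\infty\le3$ and $y,z\in\Delta_n$.*

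*Proof.* Start from $S_0=[n]$, $b_0=\mathbf 1$ and $z_0=\mathbf 1/n$. If a box is cut by $d$ linear equations, every vertex of the resulting polytope has at most $d$ coordinates strictly inside their intervals.

**Step I: Rows.** At query $t$, let $b_t$ be a vertex of
$$\{b\in[-m,1]^{S_{t-1}}:\ b\perp\mathbf 1,p_1,\dots,p_t\},$$
extended by zero. Let $S_t=\{i:b_t(i)=1\}$. Since $b_t$ sums to zero, at most $|S_{t-1}|/m$ of its coordinates equal $-m$. Therefore $|S_t|\ge(1-1/m)|S_{t-1}|-(T+1)$, and
$$|S_T|\ge n^{49/50}-m(T+1)>0 .$$

**Step II: Columns.** Let $u_t$ be a vertex of the set of $u\in[-1,1]^n$ orthogonal to $q_1,\dots,q_t$, to $z_{t-1}$, to $z_{t-1}\circ z_{t-1}$, and to $z_{t-1}\circ u_s$ for all $s<t$. Set
$$\nu_t=\langle z_{t-1},u_t\circ u_t\rangle,\qquad z_t=z_{t-1}\circ\Big(\mathbf 1+\frac{u_t}{\nu_t\sqrt m}\Big).$$
By induction,
$$\nu_t\ge1-\|z_{t-1}\|\sqrt{2T+1}\ge\tfrac12,\qquad z_t\in\Delta_n,\qquad \|z_t\|^2\le(1+4/m)^t/n\le n^{-24/25}.$$
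The orthogonality conditions also give $\langle u_s,z_t\rangle=m^{-1/2}$ for $s\le t$.

**Step III: Conclusion.** Answer query $t$ with $M_t=\frac1m\sum_{s\le t}(b_{s-1}-b_s)u_s^\top$. Later terms annihilate $p_t$ and $q_t$, so $M=M_T$ is consistent with all answers.

Each coordinate of $b_0,b_1,\dots$ equals $1$ for a while, takes at most one value in $[-m,1)$, and then equals $0$. Hence $\|M\|_\infty\le3$. For $i\in S_T$, row $i$ of $M$ vanishes, so we take $y=e_i$. Finally, $Mz_T=\omega(\mathbf 1-b_T)$ and $b_T\perp p_t$ for all $t$, so we take $z=z_T$. ∎

### 4.3 Proof: Few Actions

**Proposition 8.** *There are absolute constants $c_0>0$ and $k_0$ such that, for all integers $m\ge k\ge k_0$, there is a $(km,m,\lfloor c_0m\log k\rfloor)$-adversary.*

Now only $O(k)$ rows are eliminated per query, too few to carry a vector orthogonal to all past queries. The updates must spread over the other rows, where they occasionally add up to large entries. We freeze those entries. Freezing causes small errors in the certificates, which we repair using a second bounded matrix.

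#### Step I: Three Tools

**Lemma 9** ([2, Lemma 1]). *For every subspace $\mathcal A\subseteq\mathbb R^n$ and $\lambda>0$, there is a diagonal matrix $W$ with diagonal entries in $[0,1]$, at most $\dim(\mathcal A)/\lambda$ of them different from $1$, such that the orthogonal projection $\Pi$ onto $W\mathcal A$ has $\Pi_{ii}\le\lambda$ for all $i$.*

The next two lemmas are proved in Appendix B. The first uses the random walk of Lovett and Meka [10].

**Lemma 10.** *Let $\pi\in\Delta_n$, let $U\subseteq\mathbb R^n$ be a subspace of codimension at most $d$, and let $E:\mathbb R^n\to\mathbb R^{n\times n}$ be linear. Put $\kappa=\sum_j\|E(e_j)\|_F^2$. If $\|\pi\|^2(d+\kappa)\le1/4$, then some $u\in U$ satisfies*
$$\|u\|_\infty\le1,\qquad\|E(u)\|_\infty\le1,\qquad\|E(u)\|_F^2\le8\kappa,\qquad\langle\pi,u\circ u\rangle\ge1/8 .$$

**Lemma 11.** *Let $\tau>0$ be below an absolute constant, let $n\ge\tau^{-10}$, and put $\sigma=\tau^2\sqrt n$. A matrix $G\in\mathcal M_n([-1,1])$ can be built online as follows.*

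*At each moment, $G^\top$ has been fixed on a subspace $P_0$ and $G$ on a subspace $Q_0$. Initially $P_0=Q_0=\operatorname{Span}(\mathbf 1)$ and $G\mathbf 1=G^\top\mathbf 1=0$. We may expose any unit vector $f\perp P_0$, which adds it to $P_0$ and fixes $w=\operatorname{Proj}_{Q_0^\perp}G^\top f$ in the mode of our choice:*

- *Quiet: $\|w\|\le\sigma$.*
- *Loud, for a chosen subspace $\mathcal B\supseteq Q_0$ of dimension at most $\tau^2n/4$: $\ \|\operatorname{Proj}_{\mathcal B}w\|\le2\sigma$ and $\|\operatorname{Proj}_{\mathcal B^\perp}w\|\ge\tau\sqrt n/4$.*

*The symmetric operations are available on the right. Up to $n/2$ exposures may be made in total, adaptively.*

#### Step II: Construction of the Matrices

Let $n=km$, $T=\lfloor c_0m\log k\rfloor$ and $L=T/m$. Set
$$\tau=k^{-1/10},\quad\lambda=k^{-3/4},\quad\Gamma=k^{1/100},\quad\sigma=\tau^2\sqrt n,\quad\rho=\frac{\Gamma}{\sqrt{mn}},\quad\eta=\frac{\Gamma^2\tau^2}{\sqrt k}.$$
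These satisfy
$$\sigma\rho^2=\eta\omega,\qquad\eta\sqrt{k/m}=\Gamma\sigma\rho.\tag{1}$$
Implicit constants do not depend on $c_0$ or $k_0$. We take $c_0$ small and then $k_0$ large. In particular, every factor $Ce^{CL}$ below is at most $\Gamma$.

The game will be $M=A+G$, where $A$ is explicit and $G$ comes from Lemma 11. The *leading* singular vectors of $A$ are its first $2T$.

Between rounds, the adversary holds:

- the matrix $A$, and subspaces $P,Q$ containing the past left and right queries;
- certificates $y,z$, with $G^\top$ fixed on $P+\operatorname{Span}(y)$ and $G$ fixed on $Q$;
- a set $S$ of live rows, a distribution $\pi\in\Delta_n$, a vector $v\perp P$, and a space $\mathcal Y$ of matrices.

With $r=M^\top y$ and $s=Mz-\omega\mathbf 1$, it maintains
$$\mathbf 1,z\in Q,\qquad r\perp Q,\qquad s\perp P,\qquad\langle\mathbf 1,y\rangle=\langle\mathbf 1,z\rangle=1,\tag{2}$$
$$\|r\|\le2\sigma\rho,\qquad\|s+v/\sqrt m\|\le C_1\Gamma\sigma\rho,\qquad|m\langle v,y\rangle-1|\le C_1\eta,\tag{3}$$
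for an absolute constant $C_1$. These hold for the initial state
$$A=0,\quad P=\{0\},\quad Q=\operatorname{Span}(\mathbf 1),\quad y=z=\pi=\mathbf 1/n,\quad S=[n],\quad v=\mathbf 1/m,\quad\mathcal Y=\{0\}.$$

A query $(p,q)$ is handled in four moves. Primes denote the new state.

**Move 1: Eliminate rows.** Set $P'=P+\operatorname{Span}(y,s,v,p)$ and $F'=\{(i,j):|A_{ij}|\ge4\}$. Let $\mathcal I'$ be the space of matrices annihilating $P'$ on the left and $Q+\operatorname{Span}(q)$ on the right. Let $\mathcal Y'$ be the orthogonal projection onto $\mathcal I'$ of the space of matrices supported on $F'$.

Apply Lemma 9 to the span $\mathcal A$ of $P'$, $MQ$, $\mathbf 1$ and the leading left singular vectors of $A$. For a set $H\subseteq S$ supplied by Lemma 12, put
$$g=\tfrac1m\mathbf 1_S-\mathbf 1_H,\qquad v'=W(I-\Pi)g,\qquad S'=S\setminus H .$$
Note that $v'\perp\mathcal A$.

**Move 2: Update the matrix.** With $\alpha=1/(m\langle v,y\rangle)\in[1/2,2]$, define
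$$E(u)=\alpha\operatorname{Proj}_{\mathcal Y}(vu^\top)-\operatorname{Proj}_{\mathcal Y'}(v'u^\top).$$
Choose $u$ by Lemma 10, subject to these homogeneous linear conditions:

- (a) $u$ is orthogonal to $Q$, $q$ and $\pi\circ\pi$;
- (b) $\pi\circ u$ is orthogonal to $Q$, $M^\top P$, $r$ and the leading right singular vectors of $A$;
- (c) $E(u)^\top y$ and $E(u)^\top v'$ are orthogonal to $Q$;
- (d) $E(u)$ is orthogonal to the sum of the matrices $E$ from earlier rounds;
- (e) one further condition, supplied by Lemma 12.

Write $E=E(u)$ and $\Delta=(\alpha v-v')u^\top-E$. Set $A'=A+\Delta$ and $M'=A'+G$.

**Move 3: Update $z$.** Start with $a=\beta\,\pi\circ u$, where $\beta$ solves $y^\top M'(z+a)=\omega$. Set $\pi'=\pi+a$.

Next, *repair* along each vector $f$ of an orthonormal basis of $P'\cap(P+\operatorname{Span}(y))^\perp$, as follows. Let $P_0$ be the left space exposed so far. Expose $f$ loudly, with $\mathcal B$ spanned by
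$$Q,\quad\mathbf 1,\quad a,\quad M'^\top P_0,\quad A'^\top P',$$
the leading right singular vectors of $A'$, and all earlier repair vectors for $z$. Add to $a$ the multiple of $\operatorname{Proj}_{\mathcal B^\perp}w$ that makes $\langle f,M'(z+a)-\omega\mathbf 1\rangle=0$. This *repair vector* leaves the equations on $P_0$ unchanged.

Set $z'=z+a$, and expose the direction of $a$ quietly on the right.

**Move 4: Update $y$.** Start with $b=\beta'v'$, where $\beta'$ solves $(y+b)^\top M'z'=0$. Set
$$\xi'=M'^\top y+\beta'A'^\top v',\qquad Q'=Q+\operatorname{Span}(z',\xi',q).$$
Repair symmetrically along an orthonormal basis of $Q'\cap(Q+\operatorname{Span}(z'))^\perp$, enforcing $\langle f,M'^\top(y+b)\rangle=0$. Here $\mathcal B$ is spanned by $P'$, $\mathbf 1$, $b$, $M'Q_0$, $A'Q'$, the leading left singular vectors of $A'$, and all earlier repair vectors for $y$.

Set $y'=y+b$, and expose the direction of $b$ quietly on the left. Answer the query with $M'q$ and $M'^\top p$.

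The spaces $P,Q,\mathcal A,\mathcal B$ have dimension $O(T)$. There are $O(T)$ conditions on each $u$ and $O(T)$ exposures in total. Since $T=nL/k$, the size restrictions of Lemma 11 are met.

#### Step III: Conclusion

The following lemmas are proved in Appendix C. The first two are proved together, by induction on the rounds.

**Lemma 12.** *The set $H$ and condition (e) can be chosen so that Lemma 10 applies and*
$$\|A'\|_\infty\le18,\qquad\|E\|_F\le\sigma,\qquad\tfrac12\sqrt{k/\Gamma}\le\|v'\|\le2\sqrt k .$$

**Lemma 13.** *The scalars $\beta,\beta'$ exist, $0<\beta\le16/\sqrt m$, and each certificate moves by at most $\rho$ in Euclidean norm. The new state satisfies (2) and (3).*

**Lemma 14.** *The final certificates have $\ell_1$-norm at most $2$.*

*Proof of Proposition 8.* In each round, $v,v'\perp P$ and $u\perp Q$. Both $\mathcal Y$ and $\mathcal Y'$ annihilate all queries from earlier rounds. Hence $\Delta$ preserves the earlier answers. The final matrix has $\|M\|_\infty\le18+1$. Equation (2) and Lemma 14 give the remaining requirements of Definition 5. ∎

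### 4.4 Proof of Theorem 1

The upper bound is Theorem 4.

For the lower bound, note first that $T(\varepsilon,K)\ge1$. Indeed, any fixed recommendation has some $p_i\le1/2$. It has gap at least $1$ on the matrix whose row $i$ equals $-1$ and whose other rows equal $1$.

Next, Proposition 7 with $m=4$ and $n=K$ forces gap at least $1/24>2\varepsilon$ on $M/3$, when the recommendation is treated as the last query. Thus $T(\varepsilon,K)\gtrsim\log K$, which suffices when $\varepsilon$ is bounded below.

We may therefore assume that $m_0=\lfloor\varepsilon^{-2/3}/101\rfloor$ is a large constant or more, and at least $k_0$. Put $n_0=\lfloor K/2\rfloor$. Lemma 6 applies whenever $m\le m_0$ and $n\le n_0$. There are four cases.

- If $n_0\ge m_0^3$, Proposition 7 gives $T(\varepsilon,K)\gtrsim m_0\log K$.
- If $k_0m_0\le n_0<m_0^3$, use Proposition 8 with $m=m_0$ and $k=\min(m_0,\lfloor n_0/m_0\rfloor)$. It gives $T(\varepsilon,K)\gtrsim m_0\log k$, and $K\varepsilon^{2/3}\le k^2$.
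- If $k_0^2\le n_0<k_0m_0$, use Proposition 8 with $k=k_0$ and $m=\lfloor n_0/k_0\rfloor$. It gives $T(\varepsilon,K)\gtrsim K$.
- If $n_0<k_0^2$, then $T(\varepsilon,K)\ge1\gtrsim K$.

The last two cases suffice because $K\ge\varepsilon^{-2/3}\log(1+K\varepsilon^{2/3})$. ∎

## 5 Discussion: Future Work and Conclusion

The two bounds have the same structure. The learner goes through $O(\log(K\varepsilon^{2/3}))$ phases at an average cost of $O(\varepsilon^{-2/3})$ queries. The adversary can absorb $\Omega(\varepsilon^{-2/3})$ queries each time it halves the set of live rows.

**Limitations.** Our adversaries react to the queries, so the lower bound applies to deterministic learners only. Randomization cannot improve the exponent $2/3$ [17], and we leave open whether it improves the logarithmic factor. The upper bound counts queries only. The algorithm solves auxiliary problems between queries, and we claim no gain in running time.

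## A Details for the Upper Bound

**Proof of Lemma 2.** Let $I$ be the interval between $a$ and $b$. For $s\le h$,
$$-\partial_sD_s(a,b)=s^{-2}\int_{I\cap[0,s]}|a-x|\,dx .$$
This lies between $0$ and $(a+b)/s$. When $2a\le s\le b$, it equals $(s-a)^2/(2s^2)\ge1/8$. Integrate over $s\in[\mu,\mu']$. ∎

**Proof of Lemma 3.** Each raise adds at most $2$ to $\|\mu\|_1$. So $\|\mu\|_1\le80$ always, and $\|\mu\|_1\le40$ at the start of each phase.

*Prediction errors.* Fix an iteration. Let $\mu$ be the weights in step 2 and $\mu'$ those in step 3. Let $\delta$ be $w-z$ with the read coordinates set to zero. The model is exact at $z$ and on the read rows and columns. Hence $e=(B-\hat B)\delta$, and $e$ vanishes on the read coordinates.

For an unread coordinate, $z_i\le h/2$. Also $w_i\le h$, since otherwise $d>\int_{h/2}^h(h-x)h^{-1}dx=h/8$. Therefore $w_i,z_i\le\mu_i'$, and $\phi_{\mu_i}''\ge1/\mu_i'$ between them. It follows that
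$$\sum_i\delta_i^2/\mu_i'\le2d\le h/4,\qquad\eta\|e\|_\infty\le2\bar\eta\|\delta\|_1\le2\bar\eta\sqrt{20h}\le1/4 .$$

The model $\hat B^+$ obtained after querying $w$ satisfies $(\hat B^+-\hat B)\delta=e$. By Cauchy–Schwarz and the projection inequality,
$$\sum_i\mu_i'e_i^2\le\frac h4\|\hat B^+-\hat B\|_{\mu'}^2\le\frac h4\big(\|B-\hat B\|_{\mu'}^2-\|B-\hat B^+\|_{\mu'}^2\big).$$
At the start of a phase, $\|B-\hat B\|_\mu^2\le4\|\mu\|_1^2$. A raise increases this quantity by at most four times the increase in $\|\mu\|_1^2$, and projections do not increase it. Summing over one phase gives
$$\sum_t2\eta_t^2\sum_i\mu_{t,i}'e_{t,i}^2\le2\bar\eta^2\cdot\frac h4\cdot4\cdot80^2=\frac12.\tag{4}$$

*One iteration.* The optimality conditions of steps 2 and 3 give
$$\eta\langle\hat Bw,w-u\rangle\le D_\mu(u,z)-D_\mu(u,w)-d,$$
$$\eta\langle e,w-u\rangle\le D_{\mu'}(u,w)-D_{\mu'}(u,z^+)+\big[\eta\langle e,w-z^+\rangle-D_{\mu'}(z^+,w)\big].$$
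We claim that the bracket is at most $2\eta^2\sum_i\mu_i'e_i^2$. Only unread coordinates can contribute positively. For these, $\phi_{\mu_i'}''\ge1/(4\mu_i')$ on $[0,2\mu_i']$, so on that interval
$$\eta e_i(w_i-x)-D_{\mu_i'}(x,w_i)\le2\eta^2\mu_i'e_i^2 .$$
For $x\ge2\mu_i'$ the left side is nonincreasing, because the divergence has slope at least $1/4\ge\eta|e_i|$. This proves the claim.

*Changes of weights.* Add the two inequalities and sum over the iterations. The divergences to $u$ telescope, apart from the changes of weights. Each raise is made at the current second argument of the divergence. By Lemma 2, raises never increase the divergence, and over a completed phase they decrease it by at least
$$\tfrac18(76-40-2\|u\|_1)=4 .$$
A halving increases it by at most $4\log2<3$.

The initial divergence is at most $1+2(\log(hK)+1)$. Indeed, $D_{1/K}(a,1/K)$ is at most $1/(2K)$ when $a\le1/K$, and at most $a(\log(hK)+1)$ otherwise. Together with (4), this gives
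$$\sum_t\eta_t\langle Bw_t,w_t-u\rangle+\sum_td_t\le3+2\log(hK)-J+\tfrac12(J+1).\qquad∎$$

## B Proofs of Lemmas 10 and 11

**Proof of Lemma 10.** Run a standard Brownian motion $u_t$ in $U$, from $0$, for unit time. Whenever a coordinate of $u_t$ or an entry of $E(u_t)$ reaches $\pm1$, restrict all further increments to keep it fixed. Let $\Pi_t$ be the projection onto the permitted increments. Since $\Pi_t\preceq I$, we have $\mathbb E\|E(u_t)\|_F^2\le\kappa$.

Let $J_t$ be the set of fixed coordinates and $N_t$ the number of fixed entries, so that $\mathbb EN_t\le\kappa$. The range of $\Pi_t$ has codimension at most $d+N_t$ in $\mathbb R^{[n]\setminus J_t}$. By Cauchy–Schwarz,
$$\sum_j\pi_j(\Pi_t)_{jj}\ge1-\pi(J_t)-\|\pi\|\sqrt{d+N_t}.$$
Put $\nu=\langle\pi,u_1\circ u_1\rangle$, and note that $\pi(J_t)\le\nu\le1$. Taking expectations and integrating over time gives $\mathbb E\nu\ge1-\mathbb E\nu-1/2$. Hence $\mathbb E\nu\ge1/4$ and $\mathbb P(\nu\ge1/8)\ge1/7$. Since $\mathbb P(\|E(u_1)\|_F^2>8\kappa)\le1/8$, some outcome has all the required properties. ∎

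**Proof of Lemma 11.** We use two published facts.

*Transport.* Let $\varrho$ be a log-concave $C^1$ probability density with respect to the law of a standard Gaussian vector $\gamma$. The optimal transport map $\mathcal T$ from the Gaussian law to this measure is $1$-Lipschitz [1]. By the transport and log-Sobolev inequalities [15, 4],
$$\mathbb E\|\mathcal T(\gamma)-\gamma\|^2\le\mathbb E_\varrho\|\nabla\log\varrho\|^2 .$$

*Random matrices* [14]. If $Z$ is a square matrix with i.i.d. centered entries and rows $Z_i$, then $\mathbb E\|Z\|_{\rm op}^2\lesssim\mathbb E\max_i\|Z_i\|^2$. Bounding the largest deviation of $\|Z_i\|^2$ from its mean by the $\ell_2$-norm of all deviations gives $\mathbb E\|Z\|_{\rm op}^2\lesssim n(\mathbb EZ_{11}^4)^{1/2}$.

*The state.* Let $\varphi(X)=\prod_{ij}(1-\tau^2X_{ij}^2)_+^5$. This function is log-concave, $C^1$ and compactly supported. We keep two affine spaces of matrices, each defined by prescribing $X^\top$ on $P_0$ and $X$ on $Q_0$. Let $\chi^+$ and $\chi^-$ be the probability measures on them with density proportional to $\varphi(X)e^{-\|X\|_F^2/2}$.

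At the end we take $X^\pm$ in their supports and set $G=\frac\tau2(X^+-X^-)$. Its entries lie in $[-1,1]$. For now, start from $P_0=Q_0=\{0\}$.

Define the potential
$$\mathcal J=\sum_\pm\int\|\nabla\log\varphi\|_{\rm op}^2\,d\chi^\pm .$$Initially the entries of $\nabla\log\varphi(X)$, namely $-10\tau^2X_{ij}/(1-\tau^2X_{ij}^2)$, are i.i.d. and centered. Their fourth moment is $O(\tau^8)$, because $\varphi$ cancels the singularity. So $\mathcal J\lesssim\tau^4n$ initially. We will let $\mathcal J$ grow by a total factor of at most $4$, which keeps $\sqrt{\mathcal J}\le\tau\sqrt n/2$.

*One exposure.* Under $\chi^\pm$, write $X=X_0+fw^\top+Y$. Here $X_0$ is the prescribed part, $w\in Q_0^\perp$, and $Y$ annihilates $P_0+\operatorname{Span}(f)$ on the left and $Q_0$ on the right. The three parts are orthogonal.

Relative to the standard Gaussian law on $Q_0^\perp$, the density $\varrho^\pm(w)$ is proportional to the Gaussian average of $\varphi(X_0+fw^\top+Y)$ over $Y$. It is log-concave, as marginals of log-concave functions are log-concave [12]. Differentiating under the integral gives
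$$\nabla\log\varrho^\pm(w)=\mathbb E\big[\operatorname{Proj}_{Q_0^\perp}(\nabla\log\varphi(X))^\top f\mid w\big].$$
The transport maps therefore satisfy $\mathbb E\|\mathcal T^\pm(\gamma)-\gamma\|^2\le\mathcal J$. The function $\gamma\mapsto\|\mathcal T^\pm(\gamma)-\gamma\|$ is $2$-Lipschitz. By Gaussian concentration, it exceeds $\tau\sqrt n$ with probability at most $e^{-\tau^2n/32}$.

Draw one standard Gaussian $\gamma$ in $Q_0^\perp$, and prescribe the new values
$$(w^+,w^-)=\begin{cases}(\mathcal T^+(\gamma),\mathcal T^-(\gamma))&\text{in quiet mode},\\(\mathcal T^+(\gamma),\mathcal T^-(-\gamma))&\text{in loud mode}.\end{cases}$$
Outside the exceptional events, the response $\frac\tau2(w^+-w^-)$ is within $\sigma$ of $0$ or of $\tau\gamma$, respectively. In loud mode, we also have $\|\operatorname{Proj}_{\mathcal B}\gamma\|\le\tau\sqrt n$ and $\|\operatorname{Proj}_{\mathcal B^\perp}\gamma\|\ge\sqrt n/2$, except with probability $e^{-\Omega(\tau^2n)}$. As $\tau^2n\ge n^{4/5}$, the claimed bounds hold with probability at least $1-1/n$.

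Each $w^\pm$ has its correct marginal law, so the new potential has expectation $\mathcal J$. We can therefore fix an outcome that satisfies the claimed bounds and has potential at most $\mathcal J/(1-1/n)$. Over at most $n$ exposures, the total factor is at most $4$.

Finally, begin by exposing $\mathbf 1/\sqrt n$ quietly on each side. The two affine spaces coincide during these steps, so $G\mathbf 1=G^\top\mathbf 1=0$. ∎

## C Proofs of Lemmas 12–14

Assume that Lemmas 12 and 13 hold in all earlier rounds. By (a), (b) and $\beta\le16/\sqrt m\le1$,
$$\pi\in\Delta_n,\qquad\|\pi\|^2\le(1+256/m)^T/n\le e^{256L}/n.\tag{5}$$

### C.1 Proof of Lemma 12

Write $v'=-W\mathbf 1_H+x'$, where $x'=\frac1mW\mathbf 1_S-W\Pi g$. Let $x$ be the corresponding part of $v$, with $x=v$ initially. Let $N$, with rows $N_i$, be the sum over earlier rounds of
$$X=(\alpha x-x')u^\top-E.$$
Each row belongs to at most one set $H$, so $\|A-N\|_\infty\le3$.

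Put $\Phi=\sum_{ij}N_{ij}^4$. Let $\Psi$ be $\lambda^2n^2$ plus the largest value of $\Phi$ so far. Then $\dim\mathcal Y'\le|F'|\le\Psi$. As part of the induction, we show that $\Psi$ grows by a factor $1+O(1/m)$ per round. This gives
$$\Psi/m\le e^{O(L)}k^{-1/2}n.\tag{6}$$
For use in Lemma 14, let $\theta$ be the sum of $\beta'(v'-g)$ over earlier rounds.

*Choice of $H$.* Include each element of $S$ independently with probability $1/m$, and put $\ell=|S|/m$. The coordinates of $g$ are independent and centered, with second and fourth moments at most $1/m$. The map $W(I-\Pi)-I$ has operator norm at most $2$ and squared Frobenius norm $O(T/\lambda)$. Thus
$$\mathbb E(|H|-\ell)^2\le\ell,\qquad\mathbb E\|v'-g\|^2\lesssim L/\lambda,\qquad\mathbb E\langle\theta,v'-g\rangle^2\le4\|\theta\|^2/m.\tag{7}$$

Since $\sum_j\Pi_{ij}^2\le\lambda$ and $m\ge1/\lambda$, we have $\mathbb E(x_i')^2\le2\lambda/m$ and $\mathbb E(x_i')^4\lesssim\lambda^2/m$. Also $2\lambda\|N\|_F^2\le2\lambda n\sqrt\Phi\le\Psi$ and $\mathbb Ev'v'^\top\preceq I/m$. Hence
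$$\mathbb E\,n\|x'\|_4^4\lesssim\frac{\lambda^2n^2}m,\qquad\mathbb E\sum_i(x_i')^2\|N_i\|^2\le\frac\Psi m,\qquad\mathbb E\sum_j\|\operatorname{Proj}_{\mathcal Y'}(v'e_j^\top)\|_F^2\le\frac\Psi m.\tag{8}$$
By Markov's inequality, we can fix $H$ so that all six quantities are at most ten times these bounds. The initial vector $\mathbf 1/m$ also satisfies the bounds in (8).

Inductively $|H|\le2\ell$, so $|S|\ge n(1-2/m)^T\ge n/\Gamma$. With $\zeta=\Gamma k^{-1/8}$, (7) gives
$$|H|=(1+O(\zeta))\ell,\qquad\|v'\|^2=(1+O(\zeta))\ell.\tag{9}$$
This proves the bounds on $\|v'\|$. Moreover $\|x'\|_4^4\lesssim k^{-1/2}$, so $\|x'\|_\infty\le1$ and $\|v'\|_\infty\le2$.

*Choice of $u$.* Condition (e) is $\sum_{ij}N_{ij}^3X_{ij}=0$, which is linear in $u$. The last bound in (8), for this round and the previous one, gives $\kappa\lesssim\Psi/m$. By (5) and (6), Lemma 10 applies and yields
$$\|E\|_\infty\le1,\qquad\|E\|_F^2\lesssim\Psi/m.$$
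Since $\sigma^2=k^{-2/5}n$, (6) gives $\|E\|_F\le\sigma$.

*Bounded entries.* The matrix $v'u^\top-\operatorname{Proj}_{\mathcal Y'}(v'u^\top)$ lies in $\mathcal I'$ and is orthogonal to $\mathcal Y'$. It therefore vanishes on $F'$. Likewise, $vu^\top-\operatorname{Proj}_{\mathcal Y}(vu^\top)$ vanishes on the set $F$ of the previous round. So $\Delta$ vanishes on $F\cap F'$.

Also $\|\Delta\|_\infty\le7$. An entry of $A$ with absolute value at least $11$ thus lies in $F\cap F'$ and does not change. This proves $\|A'\|_\infty\le18$.

*Growth of $\Psi$.* Use $(a+b)^4\le a^4+4a^3b+8a^2b^2+3b^4$, condition (e), $\|N\|_\infty\le21$ and $\|E\|_\infty\le1$. They give
$$\Phi'-\Phi\lesssim\sum_i\big(x_i^2+(x_i')^2\big)\|N_i\|^2+n\|x\|_4^4+n\|x'\|_4^4+\|E\|_F^2 .$$
We have bounded every term by $O(\Psi/m)$ except $\sum_ix_i^2\|N_i\|^2$. For this term, write $N=N^-+X^-$, where the superscript refers to the previous round. The contribution of $N^-$ is $O(\Psi/m)$ by (8) in that round. The contribution of $X^-$ satisfies
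$$\sum_ix_i^2\|X_i^-\|^2\lesssim n\|x^-\|_4^4+n\|x\|_4^4+\|E^-\|_F^2\lesssim\Psi/m .$$
Hence $\Psi'\le(1+O(1/m))\Psi$. ∎

### C.2 Proof of Lemma 13

By (d), the sum of the matrices $E$ has squared Frobenius norm at most $T\sigma^2$. The rest of $A$ has rank at most $T$. Therefore all singular values of $A$ after the first $2T$ are at most $\sigma$. The same holds for $A'$.

In the first round $E=0$. In later rounds, $E$ annihilates the previous certificates, which are within $\rho$ of $y$ and $z$. Thus
$$\|E^\top y\|\le\sigma\rho,\qquad\|Ez\|\le\sigma\rho.\tag{10}$$

*The scalar $\beta$.* Put $a_0=\beta\,\pi\circ u$ and $\nu=\langle\pi,u\circ u\rangle\ge1/8$. Condition (b) and $\Delta^\top P=\{0\}$ give $M'(z+a_0)-\omega\mathbf 1\perp P$. By (2), (a)–(c) and $v'\perp y$,
$$y^\top M'(z+a_0)=\beta\big(\nu/m-y^\top E(\pi\circ u)\big).$$
By (1), (5) and (10), $|y^\top E(\pi\circ u)|\le\sigma\rho^2\sqrt m=\eta/m$. So $\beta$ exists and
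$$\beta\nu=(1+O(\eta))/\sqrt m.\tag{11}$$
In particular, $0<\beta\le16/\sqrt m$ and $\|a_0\|\le\rho/2$.

*Repairs of $z$.* Let $\xi=M'z-\omega\mathbf 1+A'a_0$. By (b) and (10),
$$\xi=s+\Delta(z+a_0)+Aa_0=s+\beta\nu(\alpha v-v')+O(\sigma\rho).\tag{12}$$
For a unit vector $f\in P'$ we have $f\perp v'$. Hence (1), (3) and (11) give $|\langle f,\xi\rangle|\lesssim\Gamma\sigma\rho$.

The defect to be repaired along $f$ is $\langle f,\xi\rangle+\langle w,a\rangle$. Since $a\in\mathcal B$, we have $|\langle w,a\rangle|\le2\sigma\|a\|$. Adding a vector $d\perp\mathcal B$ changes the defect by $\langle w,d\rangle$. Each of the at most three repair vectors therefore satisfies
$$\|d\|\lesssim\frac{\Gamma\sigma\rho}{\tau\sqrt n}=\Gamma\tau\rho.\tag{13}$$
It follows that $\|z'-z\|\le\rho$, and $s'\perp P'$ by construction.

Now $s'=\xi+A'(a-a_0)+Ga$. Project this identity onto $P'^\perp$, which removes $s$ and $v$ from (12). We have $\|A'(a-a_0)\|\le\sigma\rho$, and the quiet exposure bounds the projection of $Ga$ by $\sigma\rho$. Thus
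$$s'=-\beta\nu\,v'+O(\sigma\rho).\tag{14}$$
By (1) and (11), $\|s'+v'/\sqrt m\|\lesssim\Gamma\sigma\rho$.

*The scalar $\beta'$.* Since $v'\perp MQ$, conditions (a) and (c) give $M'^\top(y+\beta'v')\perp Q$ for every $\beta'$. Since $v'\perp\mathbf 1$,
$$(y+\beta'v')^\top M'z'=\omega+\beta'\langle v',s'\rangle .$$
Lemma 12 gives $\sigma\rho\sqrt m/\|v'\|\le2\eta$. By (11) and (14), $\beta'$ exists and
$$\beta'\|v'\|^2=(1+O(\eta))/m.\tag{15}$$
In particular, $\|\beta'v'\|\le4\sqrt{\Gamma/(mn)}\le\rho/2$.

*Repairs of $y$.* Using $v'\perp v,y$, we obtain
$$\xi'=r+\big(\tfrac1m-\beta'\|v'\|^2\big)u-E^\top(y+\beta'v')+\beta'A^\top v'.$$
By (1), (3), (10) and (15), $\|\xi'\|\lesssim\Gamma\sigma\rho$. The repair vectors for $y$ therefore also satisfy (13). Hence $\|y'-y\|\le\rho$ and $r'\perp Q'$.

Projecting $r'=\xi'+A'^\top(b-\beta'v')+G^\top b$ onto $Q'^\perp$ removes $\xi'$ and gives $\|r'\|\le2\sigma\rho$. The repair vectors are orthogonal to $v'$, so (15) gives $m\langle v',y'\rangle=1+O(\eta)$.

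All increments of the certificates are orthogonal to $\mathbf 1$, so (2) holds for the new state. The constants in (11), (14) and (15) do not depend on $C_1$. A sufficiently large absolute $C_1$ therefore closes the induction for (3). ∎

### C.3 Proof of Lemma 14

Each certificate receives at most $3T$ repair vectors, and they are mutually orthogonal. By (13), their sum has $\ell_1$-norm
$$O(\sqrt{nT}\,\Gamma\tau\rho)=O(\sqrt L\,\Gamma^2\tau)\le1/2 .$$
The certificate $z$ is $\pi$ plus its repair vectors, so $\|z\|_1\le2$.

For $y$, (9) and (15) give $\beta'=(1+O(\zeta))/|S'|$. The uniform distributions on $S'$ and $S$ differ by
$$\frac1{|S'|}\Big(\frac{|H|}{|S|}\mathbf 1_S-\mathbf 1_H\Big),$$
which is within $O(\zeta/m)$ of $\beta'g$ in $\ell_1$. Summing over the rounds, $y$ equals the uniform distribution on the final set $S$, plus $\theta$, plus its repair vectors, plus a vector of $\ell_1$-norm $O(L\zeta)$.

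It remains to bound $\theta$. Let $\theta^*$ be the largest value of $\|\theta\|$ over the rounds, and put $\bar\beta=2\Gamma/n\ge\beta'$. Expanding $\|\theta+\beta'(v'-g)\|^2$ and summing the bounds from (7) gives
$$(\theta^*)^2\lesssim T\bar\beta\,\theta^*/\sqrt m+T\bar\beta^2L/\lambda .$$
Therefore $\theta^*\lesssim\bar\beta L\sqrt{m/\lambda}$, and $\|\theta\|_1\le\sqrt n\,\theta^*\lesssim L\zeta$. For large $k_0$, we conclude that $\|y\|_1\le3/2+O(L\zeta)\le2$. ∎
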